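\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\hd}{\mathbf{h}_{\mathrm{d}}}
\newcommand{\ha}{\mathbf{h}_{\mathrm{a}}}
\newcommand{\Hd}{\mathbf{H}_{\mathrm{d}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\bdiv}{div}

\newtheorem{theorem}{Theorem}
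\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Homogenization rates for the LLG equation]{A short proof of the
homogenization rates for the Landau--Lifshitz--Gilbert equation with natural
boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu and Sun obtained convergence rates for the periodic homogenization of
the full Landau--Lifshitz--Gilbert equation with Neumann boundary condition. We
derive these rates from a single energy estimate. The proof needs no
second-order corrector, no estimates of singular integrals or Neumann
functions, and no uniform regularity of the oscillating solution. It gives the
better rate $O(\eps)$ in $L^2$, and in $H^1$ with the Neumann corrector, with or
without stray field and on the whole interval of existence. One $H^1$ estimate
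of Chen, Liu and Sun is printed without a corrector. We prove it with the
corrector, and show that the printed form holds exactly when the corrector
vanishes.
\end{abstract}

\maketitle

\section{Introduction}

The state of a saturated ferromagnet filling a bounded domain
$\Omega\subset\R^n$, $n=1,2,3$, is a unit vector field $\m:\Omega\to S^2$. In a
composite of period $\eps\in(0,1]$, the exchange matrix, the anisotropy and the
saturation magnetization are $a^\eps=a(x/\eps)$, $K^\eps=K(x/\eps)$ and
$M^\eps=M_s(x/\eps)$, where $a$, $K$, $M_s$ are periodic with cell $Y=[0,1]^n$.
The Landau--Lifshitz energy produces the effective field
\begin{align*}
\cH^\eps(\m)&=\bdiv(a^\eps\nabla\m)+L^\eps\m+M^\eps\ha,\\
L^\eps\m&=-K^\eps(\m\cdot\bu)\bu+\mu_0M^\eps\hd[M^\eps\m].
\end{align*}
Here $\bu$ is a fixed unit vector, $\mu_0\ge0$, and $\ha$ is the applied field.
The stray field is
\begin{equation}\label{stray}
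\hd[\bv]=\nabla U|_\Omega,\qquad
\Delta U=-\bdiv(\bv 1_\Omega)\ \text{ in }\mathcal D'(\R^n),\qquad
\nabla U\in L^2(\R^n).
\end{equation}
If $n<3$, we regard $\R^n$ as a subspace of $\R^3$ and put $\partial_j=0$ for
$j>n$. With damping $\alpha>0$ and $\gamma=1+\alpha^2$, the
Landau--Lifshitz--Gilbert (LLG) problem is
\begin{equation}\label{LLG}
\left\{\begin{aligned}
&\partial_t\m^\eps-\alpha\m^\eps\times\partial_t\m^\eps
=-\gamma\,\m^\eps\times\cH^\eps(\m^\eps)\quad\text{in }\Omega\times(0,T),\\
&\nu\cdot a^\eps\nabla\m^\eps=0\ \text{ on }\partial\Omega\times(0,T),\qquad
\m^\eps(0)=\m^\eps_\init .
\end{aligned}\right.
\end{equation}

The homogenized energy was identified by Alouges and Di Fratta \cite{AD}. Let
$\bi_1,\bi_2,\bi_3$ be the coordinate vectors, and let $\chi_j$, $U_j$ be the
periodic solutions with mean zero of
\[
\bdiv\big(a(\bi_j+\nabla\chi_j)\big)=0,\qquad
\bdiv(\nabla U_j+M_s\bi_j)=0.
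\]
Let $\Hd$ be the matrix with columns $\nabla U_j$. Denote by $K^0$, $M^0$,
$\Hd^0$ the means over $Y$ of $K$, $M_s$, $M_s\Hd$, and define the symmetric
positive definite matrix $a^0$ by $a^0\bi_j=\int_Ya(\bi_j+\nabla\chi_j)$. The
limiting field is
\begin{align*}
\cH^0(\m)&=\bdiv(a^0\nabla\m)+L^0\m+M^0\ha,\\
L^0\m&=-K^0(\m\cdot\bu)\bu+\mu_0(M^0)^2\hd[\m]+\mu_0\Hd^0\m,
\end{align*}
and the homogenized problem is
\begin{equation}\label{LLG0}
\left\{\begin{aligned}
&\partial_t\m_0-\alpha\m_0\times\partial_t\m_0
=-\gamma\,\m_0\times\cH^0(\m_0)\quad\text{in }\Omega\times(0,T),\\
&\nu\cdot a^0\nabla\m_0=0\ \text{ on }\partial\Omega\times(0,T),\qquad
\m_0(0)=\m^0_\init .
\end{aligned}\right.
\end{equation}

Leitenmaier and Runborg \cite{LR} proved convergence rates for the pure
exchange model with periodic boundary conditions, assuming a uniform bound on
$\nabla\m^\eps$. Chen, Liu and Sun \cite{CLS} treated the full problem
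\eqref{LLG} by means of the Neumann corrector $\Phi=(\Phi_j)_{j\le n}$ of
Kenig, Lin and Shen \cite{KLS1,KLS2}, defined by
\begin{equation}\label{Phi}
\bdiv(a^\eps\nabla\Phi_j)=0\ \text{ in }\Omega,\qquad
\nu\cdot a^\eps\nabla\Phi_j=\nu\cdot a^0\bi_j\ \text{ on }\partial\Omega.
\end{equation}
Put $\ell=\ln(\eps^{-1}+1)$. Their Theorem~1 states that on some interval
$(0,T^*)$ independent of $\eps$, for $n=2,3$,
\begin{align}
\|\m^\eps-\m_0\|_{L^2}&\le C\eps\ell^2\ \ (n=2),\qquad
\|\m^\eps-\m_0\|_{L^2}\le C\eps^{5/6}\ \ (n=3),\label{CLS1}\\
\|\m^\eps-\m_0\|_{H^1}&\le C\eps^{1/2},\label{CLS2}
\end{align}
and that for $\mu_0=0$ and $n=1,2,3$,
\begin{equation}\label{CLS3}
\|\m^\eps-\m_0\|_{L^2}+\|\m^\eps-\m_0-(\Phi-x)\nabla\m_0\|_{H^1}
\le C\eps\ell^2 .
\end{equation}
Their proof makes the residual of an approximate solution small in Lebesgue
norms. This takes a constrained second-order corrector, two further boundary
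correctors, estimates of singular integrals and of the Neumann function, two
stability theorems, and a uniform $W^{1,6}$ bound for $\m^\eps$. Guan, Qi and
Sun \cite{GQS} follow the same strategy for periodic boundary conditions.

Three observations allow us to do without these ingredients. First, it is
enough for the residual and its time derivative to be small in the dual of
$H^1(\Omega)$, and for this the first-order corrector suffices. Second, the
stray field operator is symmetric, so in that norm its boundary layer costs
$\eps$ and not $\eps^{1/2}$. Third, the Gilbert form of the equation gives a
pointwise identity in which the critical term $|\nabla\m^\eps|^2$ is multiplied
by both the error and the corrector. Hence no a priori bound on $\m^\eps$ is
needed except $|\m^\eps|=1$.

For two solutions of one and the same equation, this identity reduces to the
one used for uniqueness by Di Fratta, Innerberger and Praetorius
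\cite[Section 4]{DIP}, following Dumas and Sueur \cite{DS}. What we add is that
it tolerates a corrector tangent to $\m_0$. The tangency itself was already
used in \cite{LR,CLS}. The elliptic part of the proof adapts classical devices:
flux correctors, boundary cut-offs and Tartar's oscillating test functions (see
\cite{JKO}), the duality argument of Griso \cite{Gr} and Suslina \cite{Su}, and
Stampacchia's truncation \cite{St}. Every homogenization estimate that we use
is proved below, from the Sobolev, trace and Poincar\'e inequalities and
classical elliptic regularity.

Section \ref{sec:main} states the result and reduces it to three estimates.
They concern the lower-order terms (Section \ref{sec:cons}), the exchange term
(Section \ref{sec:bdry}) and stability (Section \ref{sec:stab}). Section
\ref{sec:ex}, which the proof does not use, gives a counterexample to
\eqref{CLS2}.

\section{Main result}\label{sec:main}

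We work in the setting of \cite{CLS}.

\begin{assumption}\label{ass}
\textup{1. \textbf{Smoothness.}} The domain $\Omega$ is bounded, connected and
smooth. The periodic functions $a$, $K$, $M_s$ are smooth, and $a$ is symmetric
and uniformly positive definite. The field $\ha$ is smooth on $\overline\Omega$
and independent of $t$.

\textup{2. \textbf{Initial data.}} The smooth unit vector fields
$\m^\eps_\init$, $\m^0_\init$ satisfy
\begin{equation}\label{init}
\begin{aligned}
\bdiv(a^\eps\nabla\m^\eps_\init)&=\bdiv(a^0\nabla\m^0_\init)
&&\text{in }\Omega,\\
\nu\cdot a^\eps\nabla\m^\eps_\init&=\nu\cdot a^0\nabla\m^0_\init=0
&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
\end{assumption}

The Neumann problems \eqref{Phi} and \eqref{init} determine $\Phi$ and
$\m^\eps_\init$ only up to additive constants. We fix these by
\begin{equation}\label{norm}
\int_\Omega(\Phi-x)\dd x=0,\qquad
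d_\eps:=\Big|\int_\Omega(\m^\eps_\init-\m^0_\init)\dd x\Big|\le C_0\eps .
\end{equation}
Remark \ref{rem:norm} shows that nothing is lost by this choice. Repeated
indices are summed, and we put
\[
\m_1(x,y,t)=\chi_j(y)\partial_j\m_0(x,t),\qquad
\kappa(t)=\|\nabla_y\m_1(\cdot,\cdot,t)\|_{L^2(\Omega\times Y)}.
\]

\begin{theorem}\label{thm:main}
Let $n\in\{1,2,3\}$ and $\mu_0\ge0$. Let
$\m^\eps\in L^\infty(0,T;H^2(\Omega))$ solve \eqref{LLG} and let
$\m_0\in L^\infty(0,T;H^6(\Omega))$ solve \eqref{LLG0}. Under Assumption
\ref{ass} and \eqref{norm}, for every $t\in[0,T]$,
\begin{align}
\|\m^\eps-\m_0\|_{L^2(\Omega)}
+\|\m^\eps-\m_0-(\Phi-x)\nabla\m_0\|_{H^1(\Omega)}&\le C\eps,\label{main1}\\
\|\m^\eps-\m_0-\eps\m_1(x,x/\eps,t)\|_{H^1(\Omega)}&\le C\eps^{1/2},
\label{main2}\\
\big|\,\|\m^\eps-\m_0\|_{H^1(\Omega)}-\kappa(t)\big|&\le C\eps^{1/2}.
\label{main3}
\end{align}
The constant $C$ depends only on $\Omega$, $T$, $C_0$, the coefficients of the
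equation and $\|\m_0\|_{L^\infty(0,T;H^6)}$.
\end{theorem}

\begin{remark}
Estimate \eqref{main1} implies \eqref{CLS1} and \eqref{CLS3}, with $T^*=T$. By
\eqref{main3}, the bound \eqref{CLS2} holds at time $t$ if and only if
$\kappa(t)=0$, that is, $\m_1(\cdot,\cdot,t)=0$. So we prove \eqref{CLS2}
whenever it is true, but in general it is false as printed (Section
\ref{sec:ex}). The argument given for it in \cite{CLS} estimates the difference
with the corrector subtracted. That statement is contained in \eqref{main1} for
the Neumann corrector, and is \eqref{main2} for the periodic one.
\end{remark}

\begin{remark}\label{rem:norm}
A condition on $d_\eps$ is tacit in \cite{CLS}. It cannot be omitted, since any
two constant unit vectors satisfy \eqref{init}. For arbitrary $d_\eps$, our
proof gives \eqref{main1}--\eqref{main3} with $Cd_\eps$ added on the right. The
rates of \cite{CLS} therefore follow as soon as the $L^2$ bound claimed there
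holds at $t=0$.

In \cite{CLS} the corrector is normalized by $\Phi(\tilde x)=\tilde x$ at a
point $\tilde x\in\Omega$. For fixed $\tilde x$ this changes $\Phi$ by a
constant of size $O(\eps)$, which does not affect \eqref{main1}. Indeed,
$\theta_j=\Phi_j-x_j-\eps\chi_j(x/\eps)$ solves
$\bdiv(a^\eps\nabla\theta_j)=0$. Interior local boundedness
\cite[Theorem 8.17]{GT} gives $|\theta_j(\tilde x)|\le C\|\theta_j\|_{L^2}$,
with $C$ depending only on the ellipticity bounds and on
$\operatorname{dist}(\tilde x,\partial\Omega)$, and
$\|\theta_j\|_{L^2}\le C\eps$ by \eqref{c2} below.
\end{remark}

\subsection{Notation and the error relation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, and $H^k=H^k(\Omega)$. For periodic $f$ we put
$f^\eps(x)=f(x/\eps)$. Since $n\le3$, we have $H^1\subset L^6$ and
$H^2\subset L^\infty$, the space $H^4$ is an algebra, and
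\begin{equation}\label{mult}
\|g\psi\|_{H^1}\le C\|g\|_{H^2}\|\psi\|_{H^1}.
\end{equation}
Both equations preserve $|\m|=1$ and can be solved for the time derivative:
\begin{equation}\label{LL}
\partial_t\m=\alpha\cH-\alpha(\m\cdot\cH)\m-\m\times\cH .
\end{equation}
Hence $\partial_t\m^\eps\in L^\infty(0,T;L^2)$ for each $\eps$. As $\hd$ is
bounded on $H^4$ (Lemma \ref{lem:hd}), we also have
\begin{equation}\label{reg}
\cH^0(\m_0),\ \partial_t\m_0\in L^\infty(0,T;H^4).
\end{equation}

Set
\[
\phi=\Phi-x,\qquad \e=\m^\eps-\m_0,\qquad
\br=\phi_j\partial_j\m_0,\qquad \w=\e-\br .
\]
Define the residual $\ff(t)\in(H^1)^*$ by
\begin{align*}
\langle\ff,\bpsi\rangle&=\cB(\m_0,\bpsi)
-\big((L^\eps-L^0)\m_0+(M^\eps-M^0)\ha,\bpsi\big),\\
\cB(\bv,\bpsi)&=\big(a^\eps\nabla(\bv+\phi_j\partial_j\bv)-a^0\nabla\bv,
\nabla\bpsi\big),
\end{align*}
and let $\bg=\cH^0(\m_0)-\cH^\eps(\m^\eps)+L^\eps\e\in L^\infty(0,T;L^2)$.
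Integrating by parts with the two boundary conditions gives the error relation
\begin{equation}\label{err}
(\bg,\bpsi)=(a^\eps\nabla\w,\nabla\bpsi)+\langle\ff,\bpsi\rangle
\qquad\text{for all }\bpsi\in H^1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The residual is an affine function of $\m_0$ with coefficients independent of
$t$. Apply Theorems \ref{thm:low} and \ref{thm:ex} to $\m_0$ and to
$\partial_t\m_0$, and Lemma \ref{lem:osc}(i) to the applied field. By
\eqref{reg},
\begin{equation}\label{res}
\|\ff\|_{W^{1,\infty}(0,T;(H^1)^*)}\le C\eps .
\end{equation}

Condition \eqref{init} says that
$(a^\eps\nabla\w(0),\nabla\bpsi)=-\cB(\m^0_\init,\bpsi)$ for all
$\bpsi\in H^1$. Take for $\bpsi$ the function $\w(0)$ minus its mean. Theorem
\ref{thm:ex} and Poincar\'e's inequality give $\|\nabla\w(0)\|\le C\eps$. Since
$\|\br\|\le C\|\phi\|\le C\eps$ by \eqref{c2}, the mean of $\w(0)$ is
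$O(\eps+d_\eps)$. Theorem \ref{thm:stab} now yields
\[
\sup_{[0,T]}\|\w\|_{H^1}\le C(\eps+d_\eps),
\]
and \eqref{main1} follows because $\e=\w+\br$.

Next, $\e-\eps\chi_j^\eps\partial_j\m_0=\w+\theta_j\partial_j\m_0$ with
$\theta_j=\phi_j-\eps\chi_j^\eps$, so \eqref{c1} gives \eqref{main2}. Hence
$\|\e\|_{H^1}$ differs by $O(\eps^{1/2})$ from
$\|(\nabla\chi_j)^\eps\otimes\partial_j\m_0\|$. The square of this norm is
$\kappa(t)^2+O(\eps)$, by Lemma \ref{lem:osc}(i) applied to
$\nabla\chi_j\cdot\nabla\chi_k$ minus its mean. This proves \eqref{main3}.
\end{proof}

\section{Consistency Estimate}\label{sec:cons}

This section treats the lower-order terms. The two-scale approximation of
$\hd[M^\eps\bv]$ is
\[
\cT^\eps\bv=M^0\hd[\bv]+\Hd^\eps\bv .
\]

\begin{theorem}\label{thm:low}
For all $\bv,\bpsi\in H^1$,
\begin{align}
\|\hd[M^\eps\bv]-\cT^\eps\bv\|&\le C\eps^{1/2}\|\bv\|_{H^1},\label{low1}\\
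\big|\big((L^\eps-L^0)\bv,\bpsi\big)\big|
&\le C\eps\|\bv\|_{H^1}\|\bpsi\|_{H^1}.\label{low2}
\end{align}
\end{theorem}

\subsection{Oscillating integrals}

Let $\Omega_\eps=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\eps\}$.
Integrating the trace inequality over surfaces parallel to $\partial\Omega$
gives
\begin{equation}\label{layer}
\int_{\Omega_\eps}|g|\le C\eps\|g\|_{W^{1,1}(\Omega)} .
\end{equation}
Our remainders will be bounded pointwise by
\[
\rho[g]=1_{\Omega_\eps}|g|+\eps|\nabla g| .
\]
Applying \eqref{layer} to $|g|^2$ and to $|g||\psi|$, we find
\begin{equation}\label{rho}
\|\rho[g]\|\le C\eps^{1/2}\|g\|_{H^1},\qquad
(\rho[g],|\psi|)\le C\eps\|g\|_{H^1}\|\psi\|_{H^1}.
\end{equation}
Let $\eta=\min\{1,\eps^{-1}\operatorname{dist}(\cdot,\partial\Omega)\}$. If $F$
is smooth and periodic and $g\in H^1$, then $\eps\eta F^\eps g\in H^1_0$, and
the product rule gives
\begin{equation}\label{prod}
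\big|(\partial_kF)^\eps g-\partial_k(\eps\eta F^\eps g)\big|\le C\rho[g].
\end{equation}

\begin{lemma}\label{lem:osc}
Let $g\in H^1$.

\textup{(i)} If $f$ is smooth and periodic with mean zero, then
$|(f^\eps g,\psi)|\le C\eps\|g\|_{H^1}\|\psi\|_{H^1}$ for all $\psi\in H^1$.

\textup{(ii)} If $b$ is a smooth periodic vector field with mean zero and
$\bdiv b=0$, there is a field $s$ with $|s|\le C\rho[g]$ such that
$(gb^\eps,\nabla\psi)=(s,\nabla\psi)$ for all $\psi\in H^1$.
\end{lemma}

\begin{proof}
Let $\Delta^{-1}$ be the inverse Laplacian on periodic functions with mean
zero. For (i), write $f=\partial_kF_k$ with $F=\nabla\Delta^{-1}f$. Use
\eqref{prod}, integrate by parts, and apply \eqref{rho}.

For (ii), the matrix $\sigma_{ki}=\Delta^{-1}(\partial_kb_i-\partial_ib_k)$ is
skew, and $\partial_k\sigma_{ki}=b_i$. The matrix $\tau=\eps\eta\sigma^\eps g$
is skew and belongs to $H^1_0$, so $(\partial_k\tau_{ki},\partial_i\psi)=0$.
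Take $s_i=gb_i^\eps-\partial_k\tau_{ki}$ and use \eqref{prod}.
\end{proof}

\subsection{The stray field}

By \eqref{stray}, $\hd$ applies the Fourier multiplier
$-\xi\otimes\xi/|\xi|^2$ to the extension by zero and restricts the result to
$\Omega$. So $\hd$ is symmetric on $L^2(\Omega)$, has norm at most one, and
satisfies
\begin{equation}\label{helm}
\hd[\nabla z]=-\nabla z\ \text{ if }z\in H^1_0,\qquad
\hd[\bv]=0\ \text{ if }\bv\perp\nabla H^1 .
\end{equation}
The next fact is well known (cf.\ \cite{CF}); we include a proof.

\begin{lemma}\label{lem:hd}
The operator $\hd$ is bounded on $H^k$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
Let $\bv\in H^k$. The boundary conditions $z=0$, $\partial_\nu z=\bv\cdot\nu$
and $\partial_\nu^i(\Delta z-\bdiv\bv)=0$ for $0\le i\le k-2$ prescribe
successively the traces $\partial_\nu^iz\in H^{k+1/2-i}(\partial\Omega)$,
$0\le i\le k$. By the trace theorem they are met by some $z$ with
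$\|z\|_{H^{k+1}}\le C\|\bv\|_{H^k}$. For $\bv'=\bv-\nabla z$ we then have
$\bdiv(\bv'1_\Omega)=1_\Omega\bdiv\bv'\in H^{k-1}(\R^n)$. Plancherel's theorem
gives $\|\hd[\bv']\|_{H^k}\le C\|\bv\|_{H^k}$, and
$\hd[\bv]=\hd[\bv']-\nabla z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
The fields $\beta_j=\nabla U_j+(M_s-M^0)\bi_j$ have mean zero and divergence
zero, and
\[
M^\eps\bv=M^0\bv-\Hd^\eps\bv+v_j\beta_j^\eps .
\]
By \eqref{prod} and Lemma \ref{lem:osc}(ii), there are $s_1,s_2$ with
$|s_1|+|s_2|\le C\rho[\bv]$ such that
$\Hd^\eps\bv=\nabla(\eps\eta U_j^\eps v_j)+s_1$ and
$v_j\beta_j^\eps-s_2\perp\nabla H^1$. With $s=s_2-s_1$, \eqref{helm} gives
\[
\hd[M^\eps\bv]-\cT^\eps\bv=\hd[s]-s_1 ,
\]
and \eqref{low1} follows from \eqref{rho}. By the symmetry of $\hd$,
\[
\big(\hd[M^\eps\bv]-\cT^\eps\bv,M^\eps\bpsi\big)
=\big(s,\hd[M^\eps\bpsi]-\cT^\eps\bpsi\big)+(s,\cT^\eps\bpsi)
-(s_1,M^\eps\bpsi).
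\]
Each term on the right is bounded by $C\eps\|\bv\|_{H^1}\|\bpsi\|_{H^1}$. For
the first, use the first bound in \eqref{rho} and \eqref{low1} for $\bpsi$. For
the other two, use the second bound in \eqref{rho}, the inequality
$|\cT^\eps\bpsi|\le C(|\hd[\bpsi]|+|\bpsi|)$, and Lemma \ref{lem:hd}. What
remains of $(L^\eps-L^0)\bv$ is
\[
-(K-K^0)^\eps(\bv\cdot\bu)\bu+\mu_0M^0(M_s-M^0)^\eps\hd[\bv]
+\mu_0(M_s\Hd-\Hd^0)^\eps\bv ,
\]
and Lemma \ref{lem:osc}(i) applies to each of these terms.
\end{proof}

\section{Boundary Corrector}\label{sec:bdry}

\subsection{Bounds for the Neumann corrector}

Recall that $\theta_j=\phi_j-\eps\chi_j^\eps$, and put
\[
q_j=a^\eps\nabla\Phi_j-a^0\bi_j,\qquad b_j=a(\bi_j+\nabla\chi_j)-a^0\bi_j .
\]
Then $q_j=b_j^\eps+a^\eps\nabla\theta_j$, and $b_j$ has mean zero and
divergence zero. For each $\eps$ the function $\Phi$ is smooth on
$\overline\Omega$, and \eqref{Phi} means that
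\begin{equation}\label{q}
(q_j,\nabla\psi)=0\qquad\text{for all }\psi\in H^1 .
\end{equation}

\begin{lemma}\label{lem:corr}
For all functions $g\in H^1$ and vector fields $G\in H^1$,
\begin{gather}
\|\theta_j\|_{H^1}+\|\phi_j\|_{L^\infty}\le C\eps^{1/2},\label{c1}\\
\|\phi_j\|\le C\eps,\qquad |(q_j,G)|\le C\eps\|G\|_{H^1},\label{c2}\\
\|g\nabla\phi_j\|\le C\|g\|_{H^1}.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
We fix $j$ and drop it from $\phi$, $\theta$, $\chi$, $q$, $b$. By \eqref{q}
and Lemma \ref{lem:osc}(ii) with $g=1$,
\begin{equation}\label{theta}
|(a^\eps\nabla\theta,\nabla\psi)|\le C\int_{\Omega_\eps}|\nabla\psi|
\qquad\text{for all }\psi\in H^1 .
\end{equation}

\emph{Proof of \eqref{c1}.} The choice $\psi=\theta$ gives
$\|\nabla\theta\|\le C\eps^{1/2}$. The mean of $\theta$ is $O(\eps)$, so the
$H^1$ bound follows.

Let $k_0$ be a median of $\theta$ on $\Omega$. For $k\ge k_0$ put
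$\psi=(\theta-k)_+$ and $A(k)=\eps^{-1}|\Omega_\eps\cap\{\theta>k\}|\le C$.
Since $\psi$ vanishes on at least half of $\Omega$, Poincar\'e's inequality and
\eqref{theta} give
\begin{equation}\label{trunc}
\|\psi\|_{H^1}^2\le C\eps A(k).
\end{equation}
For $l>k$, apply \eqref{layer} to $\psi^4$:
\[
(l-k)^4A(l)\le\frac1\eps\int_{\Omega_\eps}\psi^4
\le C\|\psi\|_{L^6}^3\|\psi\|_{H^1}\le C\eps^2A(k)^2 .
\]
At the levels $k_i=k_0+N\eps^{1/2}(1-2^{-i})$ this reads
$A(k_{i+1})\le CN^{-4}16^iA(k_i)^2$. For $N$ large, independent of $\eps$,
induction gives $A(k_i)\le16^{-i}A(k_0)$. Hence $A(k_0+N\eps^{1/2})=0$, and
\eqref{trunc} shows that $\theta\le k_0+N\eps^{1/2}$ in all of $\Omega$. The
same argument applies to $-\theta$. So the oscillation of $\theta$, and hence
of $\phi$, is $O(\eps^{1/2})$. As $\phi$ has mean zero, \eqref{c1} follows.

\emph{Proof of \eqref{c2}.} By the definition of $b_k$,
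\[
(a^\eps-a^0)G=G_kb_k^\eps-a^\eps\nabla(\eps\chi_k^\eps G_k)
+\eps\chi_k^\eps a^\eps\nabla G_k .
\]
The inner product of each term on the right with $\nabla\theta$ is bounded by
$C\eps\|G\|_{H^1}$. For the first, use Lemma \ref{lem:osc}(ii), \eqref{rho} and
\eqref{c1}. For the second, \eqref{theta} gives the bound
$C\int_\Omega\rho[G]$, and \eqref{rho} applies. For the third, use \eqref{c1}.
Now
\[
q-a^0\nabla\phi=(a^\eps-a^0)\nabla\theta+(b-a^0\nabla\chi)^\eps ,
\]
where $a^\eps-a^0$ is symmetric and $b-a^0\nabla\chi$ has mean zero. With Lemma
\ref{lem:osc}(i) we obtain
\begin{equation}\label{flux}
|(q-a^0\nabla\phi,G)|\le C\eps\|G\|_{H^1}.
\end{equation}

We use \eqref{flux} twice, together with $H^2$ regularity for the Neumann
problem with the constant matrix $a^0$. First let $z$ solve
$(a^0\nabla z,\nabla\psi)=(\phi,\psi)$ for all $\psi\in H^1$, which is possible
since $\phi$ has mean zero. Then $\|\nabla z\|_{H^1}\le C\|\phi\|$, and by
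\eqref{q},
\[
\|\phi\|^2=(a^0\nabla\phi-q,\nabla z)\le C\eps\|\phi\| .
\]
Next let $z$ solve $(a^0\nabla z,\nabla\psi)=(a^0G,\nabla\psi)$ for all
$\psi\in H^1$. Then $\|\nabla z\|_{H^1}\le C\|G\|_{H^1}$, and
\[
|(q,G)|=|(q,G-\nabla z)|=|(q-a^0\nabla\phi,G-\nabla z)|\le C\eps\|G\|_{H^1}.
\]

\emph{Proof of \eqref{c3}.} This is Caccioppoli's inequality. By density we may
take $g$ smooth. Put $\psi=g^2\phi$ in \eqref{q}. Since $\phi$ and
$q-a^\eps\nabla\phi$ are bounded uniformly in $\eps$,
\[
\|g\nabla\phi\|^2\le C\|g\|_{H^1}\big(\|g\nabla\phi\|+\|g\|_{H^1}\big).
\qedhere
\]
\end{proof}

\subsection{Consistency of the exchange term}

\begin{theorem}\label{thm:ex}
For $\bv\in H^4$ and $\bpsi\in H^1$ we have
$|\cB(\bv,\bpsi)|\le C\eps\|\bv\|_{H^4}\|\bpsi\|_{H^1}$.
\end{theorem}

\begin{proof}
We argue componentwise. For scalar $v$,
\[
a^\eps\nabla(v+\phi_j\partial_jv)-a^0\nabla v
=q_j\partial_jv+\phi_ja^\eps\nabla\partial_jv .
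\]
Since $(q_j,\nabla(\psi\,\partial_jv))=0$ by \eqref{q}, it follows that
\[
\cB(v,\psi)=-(q_j,\psi\nabla\partial_jv)
+(\phi_ja^\eps\nabla\partial_jv,\nabla\psi).
\]
Now apply \eqref{c2}, \eqref{mult} and $H^2\subset L^\infty$.
\end{proof}

\section{Stability Analysis}\label{sec:stab}

\begin{theorem}\label{thm:stab}
Let $\m^\eps$, $\m_0$ be $S^2$-valued solutions with the regularity stated in
Theorem \ref{thm:main}, and let \eqref{res} hold. Then, for arbitrary initial
data,
\[
\sup_{[0,T]}\|\w\|_{H^1}\le C\big(\|\w(0)\|_{H^1}+\eps\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a pointwise identity.} Put
\[
\bp^\eps=\alpha\partial_t\m^\eps-\gamma\cH^\eps(\m^\eps),\qquad
\bp_0=\alpha\partial_t\m_0-\gamma\cH^0(\m_0),\qquad \bP=\bp^\eps-\bp_0 .
\]
The two equations read $\partial_t\m^\eps=\m^\eps\times\bp^\eps$ and
$\partial_t\m_0=\m_0\times\bp_0$. In terms of the operator
$D\bv=\partial_t\bv-\bv\times\bp_0$ they become
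\[
D\m_0=0,\qquad D\e=\m^\eps\times\bP .
\]
The second equation gives $\bP\cdot D\e=0$ and
$\bP=(\m^\eps\cdot\bP)\m^\eps-\m^\eps\times D\e$. Also $\m_0\cdot\br=0$,
because $|\m_0|=1$. Therefore
\[
0=\partial_t(\m_0\cdot\br)=D\m_0\cdot\br+\m_0\cdot D\br=\m_0\cdot D\br ,
\]
that is, $\m^\eps\cdot D\br=\e\cdot D\br$. Together these facts give
\begin{equation}\label{key}
\bP\cdot D\w=-\bP\cdot D\br
=(\m^\eps\times D\e)\cdot D\br-(\m^\eps\cdot\bP)(\e\cdot D\br).
\end{equation}

We integrate \eqref{key} over $\Omega$. Let $X=\|\w\|_{H^1}^2+\eps^2$. By
\eqref{reg}, $\bp_0$ is bounded in $H^4$ and
\[
|\br|+|\partial_t\br|+|D\br|\le C|\phi| .
\]
By \eqref{c2}, it follows that $\|\e\|\le CX^{1/2}$, and that each of
$\partial_t\e$, $D\e$, $D\w$ differs from $\partial_t\w$ by at most $CX^{1/2}$
in $L^2$.

\emph{Step 2: the left side.} Let
$E=\frac12(a^\eps\nabla\w,\nabla\w)+\langle\ff,\w\rangle$. For each $\eps$ we
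have $\w\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)\subset C([0,T];H^1)$,
so $E$ is continuous. By \eqref{err},
\begin{equation}\label{chain}
E'=(\bg,\partial_t\w)+\langle\partial_t\ff,\w\rangle
\quad\text{in }\mathcal D'(0,T).
\end{equation}
To justify this, mollify the linear relation \eqref{err} in time, test it with
the time derivative of the mollified $\w$, and pass to the limit. In particular
$E$ is Lipschitz.

Since $\bP=\alpha\partial_t\e-\gamma L^\eps\e+\gamma\bg$, \eqref{chain} gives
\[
(\bP,D\w)=(\alpha\partial_t\e-\gamma L^\eps\e,D\w)+\gamma E'
-\gamma\langle\partial_t\ff,\w\rangle-\gamma(\bg,\w\times\bp_0).
\]
The last two terms are $O(X)$, by \eqref{res}, \eqref{err} and \eqref{mult}.
The operators $L^\eps$ are uniformly bounded on $L^2$. Young's inequality
therefore yields
\begin{equation}\label{lower}
(\bP,D\w)\ge\gamma E'+\tfrac{3\alpha}4\|\partial_t\w\|^2-CX .
\end{equation}

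\emph{Step 3: the right side.} The first term on the right of \eqref{key}
contributes at most
\[
C\eps\|D\e\|\le\tfrac\alpha4\|\partial_t\w\|^2+CX .
\]
For the second, $|\m^\eps|=1$ gives
\[
\m^\eps\cdot\bP=\gamma a^\eps_{ij}\partial_i\m^\eps\cdot\partial_j\m^\eps
-\m^\eps\cdot\big(\gamma L^\eps\m^\eps+\gamma M^\eps\ha+\bp_0\big).
\]
Here $|\nabla\m^\eps|\le|\nabla\w|+C(1+|\nabla\phi|)$. Write
$\hd[M^\eps\m^\eps]=\cT^\eps\m_0+\bk$. Then $|\cT^\eps\m_0|\le C$ by Lemma
\ref{lem:hd}, and $\|\bk\|\le C(\eps^{1/2}+\|\e\|)$ by \eqref{low1}. Thus
\[
|(\m^\eps\cdot\bP)(\e\cdot D\br)|
\le C\big(|\nabla\w|^2+|\bk|+1+|\nabla\phi|^2\big)|\e||\phi| .
\]
We have $|\e|\le2$, $|\e|\le|\w|+C|\phi|$ and
$|\nabla\phi|\le C+|\nabla\theta|$. Hence Lemma \ref{lem:corr} gives
\begin{align*}
\int_\Omega|\nabla\w|^2|\e||\phi|&\le C\|\nabla\w\|^2\le CX,\\
\int_\Omega|\bk||\e||\phi|
&\le C(\eps^{1/2}+\|\e\|)\,\|\e\|\,\eps^{1/2}\le CX,\\
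\int_\Omega(1+|\nabla\phi|^2)|\e||\phi|
&\le C\int_\Omega(1+|\nabla\phi|^2)(|\w|^2+|\phi|^2)\\
&\le C\big(\|\w\|_{H^1}^2+\|\phi\|^2
+\|\phi\|_{L^\infty}^2\|\nabla\theta\|^2\big)\le CX .
\end{align*}

\emph{Step 4: conclusion.} By \eqref{key}, \eqref{lower} and Step 3,
\[
\gamma E'+\tfrac\alpha2\|\partial_t\w\|^2\le CX .
\]
Let $F=\gamma E+\|\w\|^2+C_1\eps^2$. Since
$|\langle\ff,\w\rangle|\le C\eps\|\w\|_{H^1}$, we can choose $C_1$, independent
of $\eps$, so that $X/C\le F\le CX$. Moreover
$2(\w,\partial_t\w)\le\frac\alpha2\|\partial_t\w\|^2+CX$. Hence $F'\le CF$, and
Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Necessity of the Corrector}\label{sec:ex}

We give data satisfying all hypotheses of Theorem \ref{thm:main} for which
\eqref{CLS2} fails. Take $n=2$, $\mu_0=0$, $K=0$, $M_s=1$, and
\[
a(y)=\operatorname{diag}\Big(\frac1{2+\cos2\pi y_1},\frac1{2+\cos2\pi y_2}\Big),
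\qquad \m^\eps_\init=\m^0_\init=\bi_3,\qquad \ha=h\,\bi_1,
\]
where $h\in C_c^\infty(\Omega)$ is small and not identically zero. Then
$\nabla\chi_j=\frac12\cos(2\pi y_j)\bi_j$ (no sum), so
$\kappa(t)^2=\frac18\|\nabla\m_0(t)\|^2$. By \eqref{LL},
$\partial_t\m_0(0)=h(\alpha\bi_1-\bi_2)$, which is not constant in $x$. Hence
$\kappa(t)>0$ for all small $t>0$, and by \eqref{main3} the norm
$\|\m^\eps(t)-\m_0(t)\|_{H^1}$ does not tend to zero.

It remains to see that the solutions exist on a common interval. This is the
usual small-energy argument in two dimensions (cf.\ \cite{CF}). Both problems
are quasilinear parabolic systems with smooth data compatible to all orders.
Each has a smooth local solution $\m$, which continues as long as its $H^2$ norm
stays bounded \cite{Am}. The energy identity gives
\[
\|\nabla\m(t)\|^2+\int_0^t\|\partial_t\m\|^2\le C\|h\|_{L^1}.
\]
By the equation, the exchange field is pointwise at most
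$C(1+|\partial_t\m|+|\nabla\m|^2)$. Summing the local $H^2$ estimates over
balls of radius $\eps$, we get
\[
\|\nabla\m\|_{H^1}\le C\big(1+\|\partial_t\m\|+\|\nabla\m\|_{L^4}^2
+\eps^{-1}\|\nabla\m\|\big).
\]
Now use Ladyzhenskaya's inequality $\|g\|_{L^4}^2\le C\|g\|\|g\|_{H^1}$. If
$\|h\|_{L^1}$ is below a threshold independent of $\eps$, the $L^4$ term is
absorbed, and $\|\nabla\m\|_{H^1}\le C_\eps(1+\|\partial_t\m\|)$. Finally,
differentiate \eqref{LL} in time and test with $\partial_t\m$, which is
orthogonal to $\m$. This gives, for some $c>0$,
\[
\frac{\mathrm d}{\mathrm dt}\|\partial_t\m\|^2+c\|\nabla\partial_t\m\|^2
\le C\int_\Omega(1+|\nabla\m|^2)|\partial_t\m|^2 .
\]
By Ladyzhenskaya's inequality again,
\[
\frac{\mathrm d}{\mathrm dt}\|\partial_t\m\|^2
\le C(1+\|\nabla\m\|_{L^4}^4)\|\partial_t\m\|^2
\le C_\eps(1+\|\partial_t\m\|^2)\|\partial_t\m\|^2 .
\]
Since $\|\partial_t\m\|^2$ is integrable in time, Gr\"onwall's inequality
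bounds $\|\partial_t\m\|$, and hence $\|\m\|_{H^2}$, on bounded intervals. So
$\m^\eps$ and $\m_0$ are smooth for all time.

\end{document}
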